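\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fluctuations of Matrix Entries: A Short Proof]{A Short Proof of the Fluctuation Theorem for Matrix Entries of Regular Functions of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O'Rourke, Renfrew, and Soshnikov on the entries of $f(X_N)$, where $X_N$ is a Wigner matrix whose entries need not be identically distributed. The bound on the expectation, the bound on the variance, and the limit law all come from one second order expansion of a Schur complement. No truncation or cumulant expansion is needed. The argument also lowers the Sobolev regularity of $f$ from $s>3$ to $s>5/2$ and removes two of the three Lindeberg conditions.
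\end{abstract}

\maketitle

\section{\bf Introduction and Formulation of Main Results}
\label{sec:intro}

Consider a real symmetric or Hermitian $N\times N$ random matrix $X_N=N^{-1/2}W_N$. The entries $W_{jk}$, $j\le k$, of $W_N$ are independent and centered. Their laws may depend on $j$, $k$, and $N$, subject to
\begin{equation}\label{moments}
\E|W_{jk}|^2=\sigma^2>0,\quad \E|W_{jk}|^4\le m_4\quad (j\ne k),\qquad \E W_{jj}^2\le\sigma_1^2 .
\end{equation}
In the Hermitian case, the real and imaginary parts of each off-diagonal entry are independent, with variance $\sigma^2/2$ each. We call $X_N$ a Wigner matrix. To treat the two cases together, we put $\tau=2$ in the real symmetric case and $\tau=1$ in the Hermitian case.

Let $\mu_{sc}$ be the semicircle law, with density $(2\pi\sigma^2)^{-1}\sqrt{4\sigma^2-x^2}$ on $[-2\sigma,2\sigma]$, and write $\av f=\int f\,d\mu_{sc}$. The fluctuations of $f(X_N)_{ij}$ are described by
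\begin{gather*}
\alpha(f)=\int f(x)\,\frac x\sigma\,d\mu_{sc}(x),\qquad
\beta(f)=\int f(x)\,\frac{x^2-\sigma^2}{\sigma^2}\,d\mu_{sc}(x),\\
d^2(f)=\av{f^2}-\av f^2-\alpha^2(f).
\end{gather*}
With $\hat f(k)=(2\pi)^{-1/2}\int e^{-\ii kx}f(x)\,dx$, we use the norms
\begin{gather*}
\|f\|_s^2=\int_\R(1+2|k|)^{2s}|\hat f(k)|^2\,dk,\qquad
\|f\|_{C^n([-L,L])}=\max_{0\le l\le n}\ \max_{|x|\le L}|f^{(l)}(x)|,\\
\|f\|_{n,1}=\max_{0\le l\le n}\int_\R|f^{(l)}(x)|\,dx,\qquad
\|f\|_{n,1,+}=\max_{0\le l\le n}\int_\R(1+|x|)|f^{(l)}(x)|\,dx .
\end{gather*}
For $s>1/2$, let $\mathcal H_s$ be the Hilbert space of continuous $f:\R\to\R$ with $\|f\|_s<\infty$. By the Cauchy--Schwarz inequality, $\|f\|_\infty\le\|\hat f\|_{L^1}\le C_s\|f\|_s$.

The fluctuations of $f(X_N)_{ij}$ were found by Lytova and Pastur \cite{LP} for Gaussian matrices. The case of i.i.d.\ entries was treated by Pizzo, Renfrew, and Soshnikov \cite{PRS} and, for the diagonal entries under stronger moment assumptions, by Lytova and Pastur \cite{LytP}. O'Rourke, Renfrew, and Soshnikov then proved the following result.

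\begin{theorem}[Theorem 1.3 in \cite{ORS}]\label{thm:ORS}
Let $X_N$ be a Wigner matrix such that, for every $\epsilon>0$,
\begin{equation}\label{global}
\frac1{N^2}\sum_{j<k}\E|W_{jk}|^4\ind{|W_{jk}|\ge\epsilon\sqrt N}\to0,\qquad
\frac1N\sum_j\E W_{jj}^2\ind{|W_{jj}|\ge\epsilon\sqrt N}\to0 .
\end{equation}
Fix $m\ge1$, and suppose that for $1\le i\le m$
\begin{gather}
\frac1N\sum_{k:k\ne i}\E|W_{ik}|^4\ind{|W_{ik}|\ge\epsilon N^{1/4}}\to0\quad\text{for every }\epsilon>0,\tag{$A_1$}\\
m_4(i):=\lim_{N\to\infty}\frac1N\sum_{k:k\ne i}\E|W_{ik}|^4\quad\text{exists.}\tag{$A_2$}
\end{gather}
Put $\kappa_4(i)=m_4(i)-(1+\tau)\sigma^4$. For $f\in\mathcal H_s$ with $s>3$, define
\begin{equation}\label{xi}
\xi_{ij}=\sqrt N\big(f(X_N)_{ij}-\E f(X_N)_{ij}\big)-\frac{\alpha(f)}\sigma W_{ij},\qquad 1\le i,j\le m .
\end{equation}

(i) $\xi_{ii}$ converges in distribution to $N\big(0,\ \tau d^2(f)+\sigma^{-4}\kappa_4(i)\beta^2(f)\big)$.

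(ii) For $i\ne j$, $\xi_{ij}$ converges in distribution to $N(0,d^2(f))$. In the Hermitian case the limit is complex, with independent $N(0,d^2(f)/2)$ real and imaginary parts.

(iii) The variables $\sqrt N(f(X_N)_{ij}-\E f(X_N)_{ij})$, $1\le i\le j\le m$, are asymptotically independent.

If $f$ is of class $C^7$ near $[-2\sigma,2\sigma]$ (of class $C^6$ when $i\ne j$), then $\delta_{ij}\av f$ may replace $\E f(X_N)_{ij}$ in \eqref{xi}. Moreover, the following bounds hold for all $1\le i,j\le N$, with $C=C(\sigma,\sigma_1,m_4)$ and $C_L=C(L,\sigma,\sigma_1,m_4)$.

(iv) $|\E f(X_N)_{ii}-\av f|\le C_L\|f\|_{C^7([-L,L])}/N$ for $f\in C^7(\R)$ supported in $[-L,L]$.

(v) $|\E f(X_N)_{ii}-\av f|\le C\|f\|_{8,1,+}/N$ for $f\in C^8(\R)$.

(vi) $|\E f(X_N)_{ij}|\le C\|f\|_{6,1}/N$ for $f\in C^6(\R)$ and $i\ne j$.
\end{theorem}

The proof in \cite{ORS} truncates the entries at two different levels and uses the norm bounds of Bai--Yin and Lata{\l}a. It estimates the mean and variance of the resolvent entries by cumulant expansions, for part of which it refers to \cite{PRS}. It then passes to general $f$ using both the Helffer--Sj\"ostrand formula and a trace class estimate. Later, Duy \cite{Duy} treated the diagonal entries for polynomial $f$ by the moment method, and Erd\H os and Schr\"oder \cite{ES} reached functions of bounded variation by means of the local semicircle law. Both papers assume moments of all orders, so neither covers Theorem \ref{thm:ORS}.

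We prove the following stronger statement by a shorter argument.

\begin{theorem}\label{thm:main}
Let $X_N$ be a Wigner matrix and $f\in\mathcal H_s$. The conditions \eqref{global} are not assumed.

(a) For all $1\le i,j\le N$, with $C=C(s,\sigma,\sigma_1,m_4)$,
\begin{align}
\E\big|f(X_N)_{ij}-\delta_{ij}\av f\big|^2&\le C\|f\|_s^2/N &&\text{if } s>5/2,\label{var}\\
\big|\E f(X_N)_{ij}-\delta_{ij}\av f\big|&\le C\|f\|_s/N &&\text{if } s>9/2.\label{mean}
\end{align}

(b) Let $s>5/2$, and assume $(A_1)$ and $(A_2)$ for $1\le i\le m$. Let $\xi=(\xi_{ij})$ be given by \eqref{xi} and let $W^{(m)}=(W_{ij})_{i,j\le m}$. Let $G$ be the self-adjoint $m\times m$ matrix whose entries $G_{ij}$, $i\le j$, are independent and have the Gaussian laws in (i) and (ii). Then, for all real symmetric (respectively Hermitian) $m\times m$ matrices $A$ and $A'$,
\begin{equation}\label{clt}
\E e^{\ii\Tr A\xi+\ii\Tr A'W^{(m)}}-\E e^{\ii\Tr AG}\;\E e^{\ii\Tr A'W^{(m)}}\to0 .
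\end{equation}
The same holds if $\delta_{ij}\av f$ replaces $\E f(X_N)_{ij}$ in \eqref{xi}.
\end{theorem}

In \cite{PRS} and \cite{ORS}, the Schur complement formula is used to identify the limit law, after the a priori estimates have been proved by other means. Our observation is that it gives those estimates too. We expand a block of the resolvent to second order around a scalar $\gamma(z)$. Every error term contains a factor $\gamma$, and $\int|\gamma(x+\ii y)|^2dx\le\pi/y$. The errors are therefore square integrable on horizontal lines, without any information on $\|X_N\|$. One Poisson integral turns them into both \eqref{var} and \eqref{mean}. The only limit theorem we quote is the martingale central limit theorem.

The individual tools are known. The reduction of the limit law to quadratic forms is taken from \cite{PRS}. Expanding a Schur complement near its mean, and bounding the variance of a trace by martingale differences, are standard in the study of linear eigenvalue statistics \cite{BS,Sh}. The use of Poisson kernels in $\mathcal H_s$, for estimates and as a dense class, follows Shcherbina \cite{Sh}, who builds on Johansson \cite{Joh}. Dallaporta and F\'evrier \cite{DF} adapted it to the bias of linear statistics. Chebyshev polynomials are the customary basis for the limiting variances; see \cite{Joh,So}.

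Replacing $W_N$ by $W_N/\sigma$ and $f$ by $f(\sigma\,\cdot)$, we assume from now on that $\sigma=1$. We usually omit the subscript $N$, and we identify scalars with multiples of the identity matrix. We write $\V\zeta=\E|\zeta-\E\zeta|^2$, and denote the operator and Hilbert--Schmidt norms by $\|\cdot\|$ and $\|\cdot\|_\HS$. Constants $C$ never depend on $N$.

Section \ref{sec:prelim} contains three elementary lemmas. The resolvent is analyzed in Section \ref{sec:res}. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and deduce Theorem \ref{thm:ORS}. The Appendix proves the scalar central limit theorem for quadratic forms that we need.

\section{\bf Preliminary Results}
\label{sec:prelim}

Call a random vector $v$ in $\R^n$ or $\C^n$ \emph{standard} if its coordinates are independent and centered, with $\E|v_a|^2=1$ and $\E|v_a|^4\le C$. In the complex case we also require $\Re v_a$ and $\Im v_a$ to be independent with equal variances, so that $\E v_a^2=0$.

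\begin{lemma}\label{lem:qf}
If $v$ is standard and $K$ is a non-random complex matrix, then $\E v^*Kv=\Tr K$ and $\V(v^*Kv)\le C\|K\|_\HS^2$. If $K=K^*$, and $K$ is real when $v$ is real, then
\begin{equation}\label{qfvar}
\V(v^*Kv)=\tau\Tr K^2+\sum_a\big(\E|v_a|^4-1-\tau\big)K_{aa}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The summands in
\[
v^*Kv-\Tr K=\sum_aK_{aa}(|v_a|^2-1)+\sum_{a<b}\big(K_{ab}\bar v_av_b+K_{ba}\bar v_bv_a\big)
\]
are centered and pairwise orthogonal. A term of the first sum has variance $|K_{aa}|^2(\E|v_a|^4-1)$. A term of the second has variance at most $2|K_{ab}|^2+2|K_{ba}|^2$, and exactly $2\tau|K_{ab}|^2$ under the assumptions of \eqref{qfvar}.
\end{proof}

For $z=x+\ii y$ with $y\ne0$, let $R=R(z)=(z-X)^{-1}$, so that $\|R\|\le1/|y|$. By the spectral theorem, $f(X)_{ij}=\int f\,d\mu_{ij}$, where $\mu_{ij}$ is a complex measure of total variation at most $1$ and $\mu_{ii}$ is a probability measure. Let $X^{[k]}$ be $X$ with row and column $k$ deleted, and let $R^{[k]}$ be its resolvent. A prime denotes the derivative in $z$.

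\begin{lemma}\label{lem:trace}
Let $y>0$ and $D_k=\Tr R-\Tr R^{[k]}$. For every self-adjoint matrix $X$, we have $D_k=-R_{kk}'/R_{kk}$ and $|D_k|\le1/y$. For a Wigner matrix,
\begin{equation}\label{trace}
\V(\Tr R)\le\sum_{k=1}^N\V D_k\le N/y^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identity is the logarithmic derivative of Cramer's rule
\[
R_{kk}=\det(z-X^{[k]})/\det(z-X).
\]
The bound on $D_k$ follows from $|R_{kk}'|\le\int|z-\lambda|^{-2}d\mu_{kk}(\lambda)=|\Im R_{kk}|/y$.

Let $\E_k$ be the conditional expectation given the upper-left $k\times k$ corner of $W$. Since $R^{[k]}$ does not involve row $k$, we have $(\E_k-\E_{k-1})\Tr R^{[k]}=0$. Hence $\V(\Tr R)=\sum_k\E|(\E_k-\E_{k-1})D_k|^2$. This gives \eqref{trace}, because $\E_k-\E_{k-1}$ is an orthogonal projection that annihilates constants.
\end{proof}

For a function $F$ on $\C\setminus\R$, put
\[
[F]_y=\Big(\int_\R|F(x+\ii y)|^2\,dx\Big)^{1/2}.
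\]
Let $\mathcal P$ be the space of finite sums
\begin{equation}\label{class}
f(\lambda)=\Im\sum_l\frac{c_l}{z_l-\lambda},\qquad c_l\in\R,\quad\Im z_l=1 .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $s>1/2$. Then $\mathcal P$ is dense in $\mathcal H_s$. If $\nu$ is a finite complex measure on $\R$ and $F(z)=\int(z-\lambda)^{-1}d\nu(\lambda)$, then for all $f\in\mathcal H_s$
\begin{equation}\label{transfer}
\Big|\int f\,d\nu\Big|\le C_s\|f\|_s\int_0^\infty e^{-y}y^{s-1}\big([F]_y+[F]_{-y}\big)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel. Convolution with $P_y$ multiplies Fourier transforms by $e^{-y|k|}$. The space $\mathcal P$ is spanned by the translates of $P_1$. If $u\in\mathcal H_s$ is orthogonal to all of them, then the integrable function $(1+2|k|)^{2s}e^{-|k|}\hat u(k)$ has zero Fourier transform, so $u=0$.

Define $h$ by $\hat h=(1+|k|)^s\hat f$, so that $\|h\|_{L^2}\le\|f\|_s$. Since $\hat f\in L^1$ and $\int_0^\infty e^{-y(1+|k|)}y^{s-1}dy=\Gamma(s)(1+|k|)^{-s}$, Fourier inversion and Fubini's theorem give
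\[
\int f\,d\nu=\frac1{\Gamma(s)}\int_0^\infty e^{-y}y^{s-1}\Big(\int P_y*h\,d\nu\Big)dy .
\]
The inner integral equals $\frac1{2\pi\ii}\int h(x)\big(F(x-\ii y)-F(x+\ii y)\big)dx$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{\bf Expectation, Variance, and Expansion of Resolvent Entries}
\label{sec:res}

Let $g(z)=\int(z-\lambda)^{-1}d\mu_{sc}(\lambda)$. Recall that $g(z-g)=1$. Put
\[
F_{ij}(z)=R_{ij}(z)-\delta_{ij}g(z),\qquad \theta=\frac{1+y^{-2}}N .
\]

\begin{proposition}\label{prop:res}
For all $y>0$ and $1\le i,j\le N$, with $C=C(\sigma_1,m_4)$,
\begin{equation}\label{res}
[\E F_{ij}]_y\le C\theta y^{-5/2},\qquad \E\,[F_{ij}]_y^2\le C\theta y^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The center of the expansion.} Put $g_N=N^{-1}\E\Tr R$ and $\gamma=(z-g_N)^{-1}$. Since $\Im g_N<0$, we have $\Im(z-g_N)\ge y$. Thus $|\gamma|\le1/y$ and $y|\gamma|^2\le-\Im\gamma$. On and above any horizontal line in the upper half-plane, $g_N$ is bounded, so the analytic function $\gamma-1/z$ is $O(|z|^{-2})$ there. By Cauchy's theorem its integral over the line is zero. Hence $-\int\Im\gamma\,dx=-\int\Im(1/z)\,dx=\pi$, and
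\begin{equation}\label{gamma}
[\gamma]_y^2\le\pi/y .
\end{equation}

\emph{The expansion.} Let $J\subset\{1,\dots,N\}$; constants may depend on $|J|$. Denote by $R_J$ and $W_J$ the $J\times J$ blocks of $R$ and $W$. Let $\tilde X$ be $X$ with the rows and columns in $J$ deleted, let $\tilde R$ be its resolvent, and let $M=(W_{ki})_{k\notin J,\,i\in J}$. The matrices $W_J$, $M$, and $\tilde X$ are independent. For a matrix $B$ of the same size as $\tilde X$, define the $J\times J$ matrix
\[
Q(B)=N^{-1/2}\big(M^*BM-\Tr B\big).
\]
The entries of $M$ form a standard vector $v$. For every $J\times J$ matrix $A$,
\begin{equation}\label{tensor}
\Tr AQ(B)=N^{-1/2}\big(v^*Kv-\Tr K\big),\qquad K=B\otimes A^T,
\end{equation}
that is, $K_{(k,i),(l,j)}=B_{kl}A_{ji}$. Take matrix units for $A$ and apply Lemma \ref{lem:qf} conditionally on $\tilde X$. Since $\|\tilde R\|_\HS^2\le N/y^2$, we get $\E Q(\tilde R)=0$ and $\E\|Q(\tilde R)\|^2\le C/y^2$.

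The Schur complement formula reads
\[
R_J=\big(z-N^{-1/2}W_J-N^{-1}M^*\tilde RM\big)^{-1}=(\gamma^{-1}-\Delta)^{-1},
\]
where
\begin{equation}\label{delta}
\Delta=N^{-1/2}\big(W_J+Q(\tilde R)\big)+N^{-1}\big(\Tr\tilde R-\E\Tr R\big).
\end{equation}
By Lemma \ref{lem:trace}, $|\Tr\tilde R-\Tr R|\le|J|/y$ and $\V(\Tr R)\le N/y^2$. Therefore
\begin{equation}\label{deltabounds}
\|\E\Delta\|\le\frac{C}{Ny}\le\frac{C\theta}y,\qquad \E\|\Delta\|^2\le C\theta .
\end{equation}
From $(\gamma^{-1}-\Delta)R_J=1$ we obtain the identity on which the paper rests:
\begin{equation}\label{key}
R_J-\gamma=\gamma\Delta R_J=\gamma^2\Delta+\gamma^2\Delta^2R_J .
\end{equation}
Since $\|R_J\|\le1/y$, its two forms give, respectively,
\begin{equation}\label{two}
\E\|R_J-\gamma\|^2\le C|\gamma|^2\theta y^{-2},\qquad
\|\E R_J-\gamma\|\le C|\gamma|^2\theta y^{-1}.
\end{equation}

\emph{Comparison of $\gamma$ with $g$.} Averaging the second bound over $J=\{k\}$, $1\le k\le N$, yields $|g_N-\gamma|\le C|\gamma|^2\theta y^{-1}$. Next,
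\[
(g_N-g)(z-g_N-g)=g_N(z-g_N)-1=(g_N-\gamma)/\gamma ,
\]
and $\Im(z-g_N-g)\ge y$. Thus $|g_N-g|\le C|\gamma|\theta y^{-2}$. Using $|\gamma|\le1/y$, and \eqref{two} with $J=\{i,j\}$, we conclude that
\begin{equation}\label{bias}
|\gamma-g|\le C|\gamma|\theta y^{-2},\qquad|\E F_{ij}|\le C|\gamma|\theta y^{-2}.
\end{equation}

\emph{Integration in $x$.} The first inequality in \eqref{res} follows from \eqref{bias} and \eqref{gamma}. We also have $[\E F_{ij}]_y\le2\sqrt{\pi/y}$ by Minkowski's inequality, because $\int|z-\lambda|^{-2}dx=\pi/y$ and $\mu_{ij}-\delta_{ij}\mu_{sc}$ has total variation at most $2$. Multiplying these two bounds gives $[\E F_{ij}]_y^2\le C\theta y^{-3}$. Finally, $\int\V R_{ij}\,dx\le C\theta y^{-3}$ by \eqref{two} and \eqref{gamma}. The sum of the last two quantities is $\E[F_{ij}]_y^2$.
\end{proof}

At a fixed distance from the real axis, \eqref{key} also identifies the leading fluctuation. We keep the notation of the preceding proof.

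\begin{proposition}\label{prop:exp}
If $z$ and $J$ are fixed and $\Im z=1$, then
\[
\E\big\|\sqrt N(R_J-g)-g^2\big(W_J+Q(\tilde R)\big)\big\|\le CN^{-1/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{two} and \eqref{bias}, $\E|R_{kk}(w)-g(w)|^2\le C/N$ uniformly in $k$ and in $\Im w\ge1/2$. Cauchy's formula on the circle $|w-z|=1/2$ gives the same bound for $R_{kk}'(z)-g'(z)$. By Lemma \ref{lem:trace},
\[
gD_k+g'=(g-R_{kk})D_k+(g'-R_{kk}'),\qquad|D_k|\le1 .
\]
As $g(z)\ne0$, it follows that $\V D_k\le C/N$, and \eqref{trace} improves to $\V(\Tr R)\le C$. So the last term of \eqref{delta} is $O(1/N)$ in $L^1(\P)$. The term $\gamma^2\Delta^2R_J$ is $O(1/N)$ in $L^1(\P)$ by \eqref{deltabounds}, and $\gamma-g=O(1/N)$ by \eqref{bias}. Insert these three bounds in \eqref{key}.
\end{proof}

\section{\bf Proofs of Theorems \ref{thm:main} and \ref{thm:ORS}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
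The Stieltjes transform of $\nu=\mu_{ij}-\delta_{ij}\mu_{sc}$ is $F_{ij}$. Since $F_{ij}(\bar z)=\overline{F_{ji}(z)}$, the bounds \eqref{res} also hold on the line $\Im z=-y$. Apply \eqref{transfer} to $\nu$ and use Minkowski's inequality in $L^2(\P)$. Then apply \eqref{transfer} to $\E\nu$. The results are
\begin{align*}
\Big(\E\big|f(X)_{ij}-\delta_{ij}\av f\big|^2\Big)^{1/2}&\le\frac{C\|f\|_s}{\sqrt N}\int_0^\infty e^{-y}y^{s-5/2}(1+y^{-2})^{1/2}\,dy,\\
\big|\E f(X)_{ij}-\delta_{ij}\av f\big|&\le\frac{C\|f\|_s}N\int_0^\infty e^{-y}y^{s-7/2}(1+y^{-2})\,dy .
\end{align*}
The first integral is finite for $s>5/2$, and the second for $s>9/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take $J=\{1,\dots,m\}$, so that $W_J=W^{(m)}$. We first prove \eqref{clt} with $\xi$ replaced by
\[
\Xi(f)=\sqrt N\big(f(X)_J-\av f\big)-\alpha(f)W_J .
\]

\emph{Reduction to a quadratic form.} Let $f\in\mathcal P$ be given by \eqref{class}, and set
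\[
\varphi(\lambda)=\Im\sum_l\frac{c_l\,g(z_l)^2}{z_l-\lambda}.
\]
The Chebyshev polynomials $U_0=1$, $U_1=\lambda$, $U_2=\lambda^2-1,\dots$, defined by $\sum_nt^nU_n(\lambda)=(1-t\lambda+t^2)^{-1}$, form an orthonormal basis of $L^2(\mu_{sc})$. For $\Im z=1$ we have $z=g+1/g$ and $|g|<1$, so that
\[
\frac1{z-\lambda}=\sum_{n\ge0}g(z)^{n+1}U_n(\lambda),\qquad|\lambda|\le2 .
\]
Thus $f=\sum_nf_nU_n$ with $f_n=\Im\sum_lc_lg(z_l)^{n+1}$, and $\varphi=\sum_nf_{n+2}U_n$. In particular,
\begin{equation}\label{coeff}
\Im\sum_lc_lg(z_l)^2=f_1=\alpha(f),\quad\av\varphi=f_2=\beta(f),\quad\av{\varphi^2}=\sum_{n\ge2}f_n^2=d^2(f).
\end{equation}
Apply Proposition \ref{prop:exp} at each $z_l$, sum with the weights $c_l$, and take the matrix imaginary part $Y\mapsto(Y-Y^*)/2\ii$. The map $Q$ is linear and commutes with taking adjoints, so
\begin{equation}\label{reduction}
\E\|\Xi(f)-Q(B)\|\to0,\qquad B=\varphi(\tilde X).
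\end{equation}

\emph{The limit for $f\in\mathcal P$.} The matrix $\tilde X$ is $\rho=\sqrt{1-m/N}$ times a Wigner matrix of size $N-m$. The functions $\varphi(\rho\,\cdot)$ and $\varphi^2(\rho\,\cdot)$ stay bounded in $\mathcal H_3$ as $\rho\to1$. Hence, by \eqref{var} and \eqref{coeff},
\[
B_{kk}\to\beta(f),\qquad(B^2)_{kk}\to d^2(f)\qquad\text{in }L^2(\P),\text{ uniformly in }k .
\]
By \eqref{tensor} and \eqref{qfvar}, the conditional variance of $\Tr AQ(B)$ given $\tilde X$ is
\[
\tau\Tr A^2\,\frac{\Tr B^2}N+\sum_{i\le m}A_{ii}^2\,\frac1N\sum_{k>m}\big(\E|W_{ki}|^4-1-\tau\big)B_{kk}^2 .
\]
In view of $(A_2)$, this converges in probability to
\[
\tau d^2(f)\Tr A^2+\beta^2(f)\sum_{i\le m}\kappa_4(i)A_{ii}^2=\V(\Tr AG).
\]
Proposition \ref{prop:qfclt} applies to the form \eqref{tensor}, since $\|K\|\le\|A\|\,\|\varphi\|_\infty$ and \eqref{lind} follows from $(A_1)$. So $\Tr AQ(B)$ converges in distribution to $\Tr AG$. As $Q(B)$ is independent of $W_J$, \eqref{reduction} gives \eqref{clt} for $\Xi(f)$.

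\emph{Extension to $\mathcal H_s$.} The map $\Xi$ is linear, and $\E\|\Xi(f)\|\le C\|f\|_s$ by \eqref{var}. Hence the first term of \eqref{clt} is Lipschitz in $f\in\mathcal H_s$, uniformly in $N$. The factor $\E e^{\ii\Tr AG}$ is continuous in $f$, because $\alpha$, $\beta$, and $d^2$ are. Since $\mathcal P$ is dense, \eqref{clt} holds for $\Xi(f)$ for every $f\in\mathcal H_s$.

Finally, $\xi=\Xi(f)-\E\Xi(f)$. The linear maps $f\mapsto\E\Xi(f)$ are uniformly bounded on $\mathcal H_s$, and they tend to zero on $\mathcal P\subset\mathcal H_5$ by \eqref{mean}. They therefore tend to zero on all of $\mathcal H_s$, which proves \eqref{clt} for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ORS}]
Taking $A'=0$ in \eqref{clt} gives (i) and (ii), with either centering. Now take $A'=\alpha(f)A$, and let $G$ be independent of $W$. The joint characteristic function of the variables in (iii) then differs by $o(1)$ from that of the independent variables $G_{ij}+\alpha(f)W_{ij}$, $i\le j$. This is (iii).

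If $f\in C^6(\R)$ and $\|f\|_{6,1}<\infty$, then $(1+k^6)|\hat f(k)|\le C\|f\|_{6,1}$, and so $\|f\|_5\le C\|f\|_{6,1}$. By \eqref{mean} with $s=5$,
\[
\big|\E f(X)_{ij}-\delta_{ij}\av f\big|\le C\|f\|_{6,1}/N,\qquad1\le i,j\le N .
\]
This contains (vi). It gives (v) because $\|f\|_{6,1}\le\|f\|_{8,1,+}$. It gives (iv) because $\|f\|_{6,1}\le2L\|f\|_{C^7([-L,L])}$ when $f$ is supported in $[-L,L]$.
\end{proof}

\begin{remark}
The papers \cite{PRS,ORS} also use the centering $\E(fh)(X)_{ij}$, where $h\in C_c^\infty(\R)$ equals $1$ near $[-2,2]$. Since $fh\in\mathcal H_s$ and $\av{fh}=\av f$, it too differs from $\delta_{ij}\av f$ by $o(N^{-1/2})$. If one knows in addition that $\|X\|\to2$ in probability, then $f$ may be changed arbitrarily outside a neighborhood of $[-2,2]$ without affecting the limit law of $\Xi(f)$. Only this localization, which is not part of Theorem \ref{thm:ORS}, calls for conditions such as \eqref{global}.
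\end{remark}

\appendix
\section{\bf Central Limit Theorem for a Quadratic Form}

We use the martingale central limit theorem in the following form \cite[Theorem 35.12]{Bi}. For each $N$, let $(Z_a)$ be a finite sequence of real square integrable martingale differences with respect to a filtration $(\mathcal F_a)$. Suppose that $\sum_a\E(Z_a^2\,|\,\mathcal F_{a-1})$ converges in probability to a constant $\varsigma^2>0$, and that $\sum_a\E Z_a^2\ind{|Z_a|\ge\epsilon}\to0$ for every $\epsilon>0$. Then $\sum_aZ_a$ converges in distribution to $N(0,\varsigma^2)$.

Its application to quadratic forms is classical; compare \cite{BGM} and the appendix by Baik and Silverstein in \cite{CDF}. An inequality of the type \eqref{triang} is used for the same purpose in \cite{BGK}. We include the proof because our coordinates are not identically distributed.

\begin{proposition}\label{prop:qfclt}
For each $N$, let $v$ be a standard vector of dimension $n\le CN$ such that
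\begin{equation}\label{lind}
\frac1N\sum_a\E|v_a|^4\ind{|v_a|\ge\epsilon N^{1/4}}\to0\quad\text{for every }\epsilon>0 .
\end{equation}
Let $K$ be a random self-adjoint matrix, real when $v$ is real, which is independent of $v$ and satisfies $\|K\|\le C$. If $N^{-1}\V(v^*Kv\,|\,K)$ converges in probability to a constant $\varsigma^2$, then $N^{-1/2}(v^*Kv-\Tr K)$ converges in distribution to $N(0,\varsigma^2)$.
\end{proposition}

\begin{proof}
If $\varsigma=0$, apply Chebyshev's inequality conditionally on $K$. So let $\varsigma>0$. In the complex case, $v^*Kv$ is a real quadratic form, of norm $\|K\|/2$, in the real standard vector $\sqrt2(\Re v,\Im v)$, which again satisfies \eqref{lind}. We may therefore assume that $v$ and $K$ are real.

Let $L$ be the strictly lower triangular part of $K$. Then $N^{-1/2}(v^TKv-\Tr K)$ is the sum of the martingale differences
\[
Z_a=p_a+q_a,\qquad p_a=N^{-1/2}K_{aa}(v_a^2-1),\qquad q_a=2N^{-1/2}v_a(Lv)_a ,
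\]
where $\mathcal F_a$ is generated by $K,v_1,\dots,v_a$. With $u_a=K_{aa}\E v_a^3$,
\[
S:=\sum_a\E(Z_a^2\,|\,\mathcal F_{a-1})=\frac1N\Big(\sum_aK_{aa}^2(\E v_a^4-1)+4u^TLv+4v^TL^TLv\Big),
\]
and $\E(S\,|\,K)=N^{-1}\V(v^TKv\,|\,K)$. For $a\le b$ we have $(LL^T)_{ab}=\sum_{c<a}K_{ac}K_{cb}=(LK)_{ab}$. Since $LL^T$ is symmetric,
\begin{equation}\label{triang}
\|L^TL\|_\HS^2=\|LL^T\|_\HS^2\le2\|LK\|_\HS^2\le2\|K\|^2\|K\|_\HS^2\le CN .
\end{equation}
Given $K$, the variance of $v^TL^TLv$ is therefore $O(N)$ by Lemma \ref{lem:qf}. That of $u^TLv$ is $u^TLL^Tu\le|u|^2\|LL^T\|_\HS=O(N^{3/2})$. Hence $\V(S\,|\,K)\le CN^{-1/2}$, and $S\to\varsigma^2$ in probability.

For the Lindeberg condition, note that $|Z_a|\le2\max(|p_a|,|q_a|)$, so
\[
Z_a^2\ind{|Z_a|\ge2\epsilon}\le4p_a^2\ind{|p_a|\ge\epsilon}+4\epsilon^{-2}q_a^4 .
\]
Since $|p_a|\le CN^{-1/2}\max(1,v_a^2)$, \eqref{lind} gives $\sum_a\E p_a^2\ind{|p_a|\ge\epsilon}\to0$. Each row of $L$ has Euclidean length at most $\|K\|$, so $\E(Lv)_a^4\le C$. As $v_a$ is independent of $(Lv)_a$, we get $\sum_a\E q_a^4\le C/N$. The martingale central limit theorem completes the proof.
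\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Z.~D. Bai and J.~W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem{BGM} F. Benaych-Georges, A. Guionnet, and M. Ma\"ida, \emph{Fluctuations of the extreme eigenvalues of finite rank deformations of random matrices}, Electron. J. Probab. 16 (2011).

\bibitem{BGK} R.~J. Bhansali, L. Giraitis, and P.~S. Kokoszka, \emph{Convergence of quadratic forms with nonvanishing diagonal}, Statist. Probab. Lett. 77 (2007).

\bibitem{Bi} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{CDF} M. Capitaine, C. Donati-Martin, and D. F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. 37 (2009).

\bibitem{DF} S. Dallaporta and M. F\'evrier, \emph{Fluctuations of linear spectral statistics of deformed Wigner matrices}, arXiv:1903.11324.

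\bibitem{Duy} Trinh Khanh Duy, \emph{Central limit theorem for moments of spectral measures of Wigner matrices}, arXiv:1409.1402.

\bibitem{ES} L. Erd\H os and D. Schr\"oder, \emph{Fluctuations of functions of Wigner matrices}, arXiv:1610.07084.

\bibitem{Joh} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998).

\bibitem{LP} A. Lytova and L. Pastur, \emph{Fluctuations of matrix elements of regular functions of Gaussian random matrices}, J. Stat. Phys. 134 (2009).

\bibitem{LytP} A. Lytova and L. Pastur, \emph{Non-Gaussian limiting laws for the entries of regular functions of the Wigner matrices}, arXiv:1103.2345.

\bibitem{ORS} S. O'Rourke, D. Renfrew, and A. Soshnikov, \emph{On fluctuations of matrix entries of regular functions of Wigner matrices with non-identically distributed entries}, arXiv:1104.1663.

\bibitem{PRS} A. Pizzo, D. Renfrew, and A. Soshnikov, \emph{Fluctuations of matrix entries of regular functions of Wigner matrices}, arXiv:1103.1170.

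\bibitem{Sh} M. Shcherbina, \emph{Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices}, arXiv:1101.3249.

\bibitem{So} S. Sodin, \emph{Fluctuations of interlacing sequences}, J. Math. Phys. Anal. Geom. 13 (2017).

\end{thebibliography}

\end{document}
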